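\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newcommand{\problembox}[4]{\begin{tcolorbox}[colback=white,colframe=black!50]
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{#3:} #4\end{tcolorbox}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Claim}[Th]{Claim}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\DeclareMathOperator{\OPT}{OPT}

\title{Approximation thresholds for manipulating\\ stable roommates problems with capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A roommates market in which agents may have several partners need not have a stable outcome. One remedy is to exclude as few agents as possible. This is easy when all capacities are one, and B\'erczi, Cs\'aji and Kir\'aly proved it NP-hard for capacities at most three.

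We classify the problem for every bound $Q$ on the capacities and every bound $\Delta$ on the length of the preference lists. It is in P if $Q=1$ or $\Delta\le2$, and NP-hard otherwise. If $Q\ge3$ and $\Delta\ge4$, or if $Q=2$ and the lists are unbounded, then the trivial linear approximation ratio is optimal: with $n$ agents, ratio $n^{1-\varepsilon}$ is NP-hard, and ratio $o(n)$ is impossible unless $\mathrm{FPT}=\mathrm{W[1]}$. In all other NP-hard cases we give an $O(n^{1-1/\Delta^2})$-approximation.

We also refine the $2$-approximation of the same authors for making a given matching stable by an $\ell_1$-minimal change of the preferences. On $\chi$-colored graphs we obtain ratio $2-2/\chi$, which is optimal under the Unique Games Conjecture.
\end{abstract}

\section{Introduction}\label{sec:intro}

Gale and Shapley~\cite{GS} showed that a two-sided market always has a stable matching, and that this fails when any two agents may be paired. It also fails in the capacitated roommates problem, or stable fixtures problem, where an agent may have several partners.

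The organizer of such a market may try to restore stability by a small intervention. Our main subject is the exclusion of agents. We ask how well the smallest sufficient number of exclusions can be approximated.

\paragraph{Previous work.}
Irving and Scott~\cite{IS} decided the existence of a stable outcome in polynomial time, and Cechl\'arov\'a and Fleiner~\cite{CF} reduced the question to unit capacities. For unit capacities, Tan~\cite{Tan} found a smallest set of agents whose deletion leaves a solvable instance.

The closest work to ours is that of B\'erczi, Cs\'aji and Kir\'aly~\cite{BCK}. They proved that the deletion problem is NP-complete for capacities at most three, and that the unit capacity problem is NP-complete if only prescribed agents may be deleted. They also noted that minimizing the total decrease of the capacities is tractable. Capacity changes were studied further by Cs\'aji~\cite{Csaji}, Glitzner and Manlove~\cite{GM}, and Glitzner~\cite{Glitzner}. Chen and Schlotter~\cite{CS} charted control problems with unit capacities. We know of no earlier result on deleting agents of capacity at most two, or on approximating the minimum number of deleted agents.

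Strong inapproximability is known for the deletion of edges~\cite{ABM}. It is also known for the deletion of vertices in capacitated matching games~\cite{GSV}, where utility is transferable and stability has a different meaning.

A second problem in~\cite{BCK} is to make a given matching stable by changing cardinal preferences as little as possible in the $\ell_1$-norm. It is solved there exactly in bipartite graphs and within a factor of $2$ in general.

\paragraph{Our results.}
We replace the NP-hardness theorem of~\cite{BCK} for capacitated vertex deletion by the following classification. Here $Q$ bounds the capacities and $\Delta$ bounds the degrees.
\begin{center}
\begin{tabular}{c|cccc}
 & $\Delta\le2$ & $\Delta=3$ & $4\le\Delta<\infty$ & $\Delta=\infty$\\ \hline
$Q=1$ & P & P & P & P\\
$Q=2$ & P & sublinear & sublinear & linear\\
$Q\ge3$ & P & sublinear & linear & linear
\end{tabular}
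\end{center}
The entries P are known or immediate. We prove that all other cases are NP-hard. In the \emph{linear} cases, exhaustive search gives ratio $\varepsilon n$ for every fixed $\varepsilon>0$, and we show that no $o(n)$-approximation exists unless $\mathrm{FPT}=\mathrm{W[1]}$. This holds even for instances that become solvable when a single capacity is lowered by one.

The lower bounds rest on constructions in which each attempt to destroy an odd cycle creates another one. For capacity three we achieve this with degree four. For capacity two we use a parity argument in a dense graph. Large degrees are necessary there: in the \emph{sublinear} cases a Ramsey-type argument yields an $O(n^{1-1/\Delta^2})$-approximation. We do not determine the best ratio in these cases.

As a short supplement, we determine the approximation threshold of the $\ell_1$ problem on graphs with a given coloring.

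\medskip
Section~\ref{sec:prelim} collects definitions and tools. The classification is proved in Section~\ref{sec:del}, and Section~\ref{sec:mod} treats the $\ell_1$ problem.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notations.}
We write $[k]=\{1,\dots,k\}$ and $a^+=\max\{a,0\}$. Graphs are simple, and $M(v)$ is the set of edges of $M$ at $v$. In a preference list, $[X]$ stands for the elements of $X$ in an arbitrary order. All reductions in Section~\ref{sec:del} start from the following problem.

\problembox{multicolored-is}{A graph $\Gamma$ whose vertex set is partitioned into independent sets $V_1,\dots,V_k$.}{Question}{Does $\Gamma$ have an independent set that meets every $V_i$?}

It is NP-complete and W[1]-hard with parameter $k$. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $f(k)|V(\Gamma)|^{o(k)}$ for any computable $f$; see~\cite{Cygan}. By duplicating vertices, we assume that each $|V_i|$ is odd and at least $3$.

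\paragraph{Stable matchings.}
An \emph{instance} consists of a graph $G=(V,E)$ on $n$ vertices and, for each vertex $v$, a strict order on its neighbors and a capacity $q(v)\in\mathbb Z_+$. A \emph{$q$-matching} is a set $M\subseteq E$ with $|M(v)|\le q(v)$ for all $v$, and $v$ is \emph{saturated} if equality holds. An edge $uv\notin M$ is \emph{dominated at $u$} if $u$ is saturated and prefers each of its partners to $v$. We call $M$ \emph{stable} if every edge outside $M$ is dominated at one of its ends.

An instance is \emph{solvable} if it has a stable $q$-matching, and \emph{nearly solvable} if it is solvable after lowering one capacity by one. A set $S\subseteq V$ is \emph{removable} if $G-S$ is solvable.

\begin{Th}[\cite{IS}; {\cite[Section~3]{BCK}}]\label{thm:known}
In polynomial time one can
\begin{enumerate}
\item[(i)] find a stable $q$-matching or decide that none exists;
\item[(ii)] find capacities $0\le q'\le q$ that make the instance solvable and minimize $\sum_v(q(v)-q'(v))$.
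\end{enumerate}
\end{Th}

We use three elementary facts repeatedly.

\begin{Claim}\label{cl:basic}
\leavevmode
\begin{enumerate}
\item[(i)] If $uv$ is among the best $q(u)$ edges of $u$ and among the best $q(v)$ edges of $v$, then it belongs to every stable $q$-matching of $G-S$ whenever $u,v\notin S$.
\item[(ii)] Let $v_1,\dots,v_r$ be an odd cycle in which each $v_i$ prefers $v_{i+1}$ to $v_{i-1}$. Suppose that each $v_i$ has exactly $q(v_i)-1$ edges of $M$ that are not on the cycle and that it prefers to $v_iv_{i-1}$. Then $M$ is not stable.
\item[(iii)] Append all missing edges to the ends of the lists, ranked by one common order. For any capacities, this does not change the family of removable sets.
\end{enumerate}
\end{Claim}
\begin{proof}
The edge in (i) cannot be dominated at either end. In (ii), each $v_i$ has at most one cycle edge in $M$, so some $v_i$ has none. Then $v_{i-1}v_i$ is dominated at neither end.

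In (iii), an old edge can only be dominated by old edges, so a stable $q$-matching stays stable when restricted to them. Conversely, given a stable $q$-matching of old edges, scan the new edges in the common order and add each one whose ends are both unsaturated. The result is stable.
\end{proof}

\section{Vertex deletion}\label{sec:del}

We study the optimization version of the problem called \textsc{vertex-del-sqm} in~\cite{BCK}, and denote its optimum by $\OPT$.

\problembox{vertex-del-sqm}{A graph $G=(V,E)$ with strict preferences and capacities.}{Goal}{Find a smallest removable set.}

Our main result is the following. Both $Q$ and $\Delta$ may be infinite.

\begin{Th}\label{thm:main}
Restrict \textsc{vertex-del-sqm} to capacities at most $Q$ and degrees at most $\Delta$.
\begin{enumerate}
\item[(a)] If $Q=1$ or $\Delta\le2$, then the problem is solvable in polynomial time.
\item[(b)] If $Q\ge2$ and $\Delta=3$, or $Q=2$ and $3\le\Delta<\infty$, then it is NP-hard and has a polynomial-time $O(n^{1-1/\Delta^2})$-approximation.
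\item[(c)] If $Q\ge3$ and $\Delta\ge4$, or $Q=2$ and $\Delta=\infty$, then it is NP-hard to approximate within $n^{1-\varepsilon}$ for every $\varepsilon>0$. Unless $\mathrm{FPT}=\mathrm{W[1]}$, it has no polynomial-time $n/g(n)$-approximation for any computable, nondecreasing, unbounded $g$. Both statements hold for nearly solvable instances.
\end{enumerate}
\end{Th}

\subsection{Capacity two}

A \emph{lock of length $L$} consists of a \emph{root} $b_0$, a vertex $c_{L+1}$, and vertices $z_j,a_j,b_j,c_j$ for $j\in[L]$. All have capacity $2$. The root may have neighbors outside the lock, called \emph{ports}, and no other edge leaves the lock. Let $X_j=\{b_0\}\cup\{z_i,a_i,b_i,c_i\mid 1\le i<j\}$, and let $Z_j$ be the list $z_{j+1}>\dots>z_L$. The preferences are
\begin{align*}
b_0\colon{}& c_1>[\text{ports}]>Z_0, & c_{L+1}\colon{}& b_L,\\
z_j\colon{}& a_j>[X_j]>b_j>Z_j, & a_j\colon{}& z_j>b_j>c_j>Z_j,\\
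b_j\colon{}& c_{j+1}>z_j>c_j>a_j>Z_j, & c_j\colon{}& b_{j-1}>a_j>b_j>Z_j.
\end{align*}
The \emph{spine} of the lock is the path $b_0\,c_1a_1z_1b_1\,c_2a_2z_2b_2\cdots b_Lc_{L+1}$.

Suppose that a $q$-matching contains the spine and saturates the root. Then all other edges inside the lock are dominated: $a_jb_j$ and $b_jc_j$ at $b_j$, and $uz_j$ at $u$ for $u\in X_j$. This remains true if the capacity of the root is lowered to $1$. Without a partner among the ports, however, the lock is expensive to repair.

\begin{Claim}\label{cl:lock}
Let $G$ contain a lock of length $L$, let $|S|<L/2$, and let $M$ be a stable $q$-matching of $G-S$. Then $M$ joins the root to a port.
\end{Claim}
\begin{proof}
Each vertex lies in at most two of the $L$ sets $\{b_{j-1},z_j,a_j,b_j,c_j,c_{j+1}\}$. Fix $j$ for which this set avoids $S$. By Claim~\ref{cl:basic}(i), $M$ contains $b_{j-1}c_j$, $z_ja_j$ and $b_jc_{j+1}$. Claim~\ref{cl:basic}(ii), applied to the triangle $a_j,b_j,c_j$, then gives $z_jb_j\in M$.

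Let $u\in X_j\setminus S$. The edge $uz_j$ is not in $M$, and $z_j$ prefers $u$ to $b_j$. So the edge is dominated at $u$, that is, $u$ has two partners that it prefers to $z_j$.

Thus every vertex of $X_j\setminus S$ has degree two in $M$, and an even number of edges of $M$ leave this set. By the preference lists, the only candidates are $b_{j-1}c_j$ and the edges from the root to the ports. As $b_{j-1}c_j\in M$, one of the latter is in $M$ too.
\end{proof}

\begin{Th}\label{thm:two}
Given an instance of \textsc{multicolored-is} and an integer $L$, one can construct, in time polynomial in $|V(\Gamma)|+L$, a nearly solvable instance on a complete graph with $n\ge L$ vertices and all capacities equal to $2$, such that $\OPT\le6k$ if the answer is yes, and $\OPT\ge n/(60k)$ otherwise.
\end{Th}
\begin{proof}
We may assume that $L\ge|V(\Gamma)|$. Let $K=3k$. We first build a graph $\Gamma'$ with classes $U_1,\dots,U_K$, by taking three copies of each $V_i$. Two vertices of different classes are adjacent if they are copies of adjacent vertices, or copies of distinct vertices of the same $V_i$. For $i=2,\dots,K$ we then add a \emph{spare} vertex to $U_i$, adjacent to all non-spare vertices of the other classes.

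If the answer is yes, then $\Gamma'$ has an independent transversal without spare vertices. Conversely, suppose that a transversal of $\Gamma'$ induces a graph of maximum degree at most one. Its vertex in $U_1$ is not spare, so it contains at most one spare vertex. Such a vertex would have degree $K-1\ge2$, so there is none. The three vertices chosen from the copies of $V_i$ are copies of the same vertex, as otherwise one of them differs from both others and has degree at least two. The $k$ vertices of $\Gamma$ obtained in this way are independent, since an edge between them would create degree three. So the answer is yes.

Now take $\Gamma'$ and $K$ locks of length $L$. The $i$-th lock has root $r_i$ and port set $U_i$. Attach two pendant vertices $u',u''$ to each non-spare vertex $u$ of $\Gamma'$. All capacities are $2$, and $u\in U_i$ has the list
\[
u\colon\ u'>u''>[N_{\Gamma'}(u)]>r_i,
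\]
where $u',u''$ are omitted if $u$ is spare. We have $n\le K(4L+2)+9|V(\Gamma)|+K\le30kL$. By Claim~\ref{cl:basic}(iii), it suffices to prove the assertions before completing the graph.

Lower the capacity of $r_1$ to one. Take all spines, all edges $uu'$ and $uu''$, and for $i\ge2$ the edge joining $r_i$ to the spare vertex of $U_i$. Every other edge outside the locks has a non-spare end $u$ in $\Gamma'$, and is dominated there. So the instance is nearly solvable.

Suppose that $u_1,\dots,u_K$ is an independent transversal without spare vertices. Delete the spare vertices and $u_1'',\dots,u_K''$, which is fewer than $6k$ vertices. Take all spines, all remaining edges $uu'$ and $uu''$, and the edges $r_iu_i$. Every other edge outside the locks is dominated at an unchosen vertex of $\Gamma'$. Hence $\OPT\le6k$.

Finally, let $M$ be stable in $G-S$, where $|S|<L/2$. By Claim~\ref{cl:lock}, each $r_i$ has a partner $u_i\in U_i$. Since $u_i$ ranks $r_i$ last, no edge is dominated at $u_i$. Hence every edge $u_iu_j$ of $\Gamma'$ is in $M$. As $u_i$ has only one partner besides $r_i$, the transversal $u_1,\dots,u_K$ induces maximum degree at most one, and the answer is yes. In a no-instance we therefore have $\OPT\ge L/2\ge n/(60k)$.
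\end{proof}

\subsection{Short preference lists}

The two reductions of this subsection share a unit capacity instance. As in~\cite{BCK}, a cyclic triangle is used to force an edge. The lists are shortened by a path gadget of a standard kind.

\begin{Claim}\label{cl:base}
From an instance of \textsc{multicolored-is} one can construct in polynomial time a unit capacity instance $H$ of maximum degree $3$, and a disjoint union $T=T_1\cup\dots\cup T_k$ of sets of degree-one vertices with $|T_i|=|V_i|$, such that the following hold.
\begin{enumerate}
\item[(i)] Each vertex of $T$ is the first choice of its neighbor, which is not in $T$.
\item[(ii)] Some single vertex outside $T$ is removable.
\item[(iii)] If the answer is yes, then some removable set consists of one vertex from each $T_i$.
\item[(iv)] If a subset of $T$ is removable, then the answer is yes.
\end{enumerate}
\end{Claim}
\begin{proof}
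We first ignore the degree bound. Add to $\Gamma$ a vertex $\bar w$ for each $w\in V(\Gamma)$, and vertices $s_1,\dots,s_k,h,t_1,t_2,t_3$. Let $T_i=\{\bar w\mid w\in V_i\}$. For $w\in V_i$ the lists are
\begin{gather*}
\bar w\colon w,\qquad w\colon \bar w>[N_\Gamma(w)]>s_i,\qquad s_i\colon [V_i]>h,\qquad h\colon s_1>\dots>s_k>t_1,\\
t_1\colon h>t_2>t_3,\qquad t_2\colon t_3>t_1,\qquad t_3\colon t_1>t_2.
\end{gather*}
Property (i) is clear. After deleting $t_3$, the edges $w\bar w$, $hs_1$ and $t_1t_2$ form a stable matching, which gives (ii). If $w_1,\dots,w_k$ is an independent transversal, delete $\bar w_1,\dots,\bar w_k$. The remaining edges $w\bar w$, the edges $w_is_i$, and $ht_1$, $t_2t_3$ form a stable matching, which gives (iii).

For (iv), let $M$ be stable after deleting a subset of $T$. Claim~\ref{cl:basic}(ii) gives $ht_1\in M$. So each $hs_i$ is dominated at $s_i$, and $s_i$ has a partner $w_i\in V_i$. An edge $w_iw_j$ would be dominated at neither end, so the answer is yes.

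Now split the vertices of $V(\Gamma)\cup\{s_1,\dots,s_k,h\}$ one by one. If $v$ has the list $u_1>\dots>u_d$, replace it by a path $v_1v_1'\cdots v_dv_d'$, and put $v_i$ in the place of $v$ on the list of $u_i$. Omitting undefined entries, the new lists are
\[
v_i\colon v_{i-1}'>u_i>v_i',\qquad v_i'\colon v_i>v_{i+1}.
\]
At the end all degrees are at most $3$, and (i) still holds. It remains to see that a split does not affect the removability of subsets of $T\cup\{t_3\}$.

Let $M$ be stable after the split, and let $i$ be the least index with $v_iv_i'\notin M$, or $d+1$ if there is none. If $i\le d$, then $v_iv_i'$ must be dominated at $v_i$, so $v_iu_i\in M$. For $j=i,\dots,d-1$ in turn, the edge $v_j'v_{j+1}$ cannot be dominated, so it is in $M$.

Conversely, for each $i\in[d+1]$ this configuration dominates all unused path edges, and $v_ju_j$ is dominated at $v_j$ exactly when $j>i$. So it behaves exactly as the edge $vu_i$ did before the split, or as an unmatched $v$ if $i=d+1$.
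\end{proof}

\begin{Th}\label{thm:three}
\textsc{vertex-del-sqm} is NP-hard for capacities at most $2$ and degrees at most $3$.
\end{Th}
\begin{proof}
In $H$, join the vertices of each $T_i$ by a cycle, which is odd. A vertex of $T$ gets capacity $2$ and ranks its neighbor in $H$ first, its successor second and its predecessor third. We show that $\OPT\le k$ if and only if the answer is yes.

If the answer is yes, let $S$ be the set given by Claim~\ref{cl:base}(iii). Each $T_i\setminus S$ induces a path with an even number of vertices. Add the perfect matchings of these paths to a stable matching of $H-S$. An unused path edge is dominated at its later end, which has its two best partners. So $S$ is removable.

Conversely, let $M$ be stable in $G-S$, where $|S|\le k$. By Claim~\ref{cl:basic}(i) and (ii), $S$ meets each of the $k$ disjoint sets $T_i\cup N_H(T_i)$. So it consists of exactly one vertex from each. Take $M\cap E(H)$, and match each deleted vertex of $N_H(T)$ to its neighbor in $T$.

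This matching contains all edges of $H-(S\cap T)$ that meet $T$. The restored vertices have their first choices, and all remaining edges are dominated as they were in $M$. So $S\cap T$ is removable in $H$, and the answer is yes.
\end{proof}

Raising both bounds by one produces a gap of linear size.

\begin{Th}\label{thm:four}
Given an instance of \textsc{multicolored-is} and an integer $L$, one can construct, in time polynomial in $|V(\Gamma)|+L$, a nearly solvable instance with $n\ge L$ vertices, capacities at most $3$ and degrees at most $4$, such that $\OPT\le k$ if the answer is yes, and $\OPT>n/24$ otherwise.
\end{Th}
\begin{proof}
We may assume that $L\ge2|V(H)|$. Let $x_1,\dots,x_p$ be the vertices of $H$ outside $T$, and let $x_{p+1},\dots,x_L$ be new vertices. For $j\in[L]$, \emph{level $j$} consists of
\begin{itemize}\itemsep0em
\item five \emph{guards} $g_j^1,\dots,g_j^5$ of capacity $3$,
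\item two \emph{gates} $y_j,z_j$ of capacity $1$,
\item the vertices $x_j,a_j,b_j,c_j$ of capacity $2$.
\end{itemize}
Join all guards by the path $g_1^1\cdots g_1^5g_2^1\cdots g_L^5$. Join $g_j^1,\dots,g_j^5$ to $y_j,x_j,a_j,b_j,c_j$, respectively. The edges defined in this paragraph are \emph{support edges}, and each guard ranks its support edges first.

For $j\ge2$, the gate $z_j$ \emph{watches} $g_j^1,g_{j-1}^5,g_{j-1}^4$, and the gate $y_j$ watches $g_{j-1}^3,g_{j-1}^2$. A watched guard has three support edges, followed by the edge to the gate that watches it. The other lists are
\begin{align*}
y_j\colon{}& [\text{watched guards}]>g_j^1, & z_j\colon{}& [\text{watched guards}]>a_j,\\
x_j\colon{}& g_j^2>\text{its list in $H$, if any}, & a_j\colon{}& g_j^3>z_j>b_j>c_j,\\
b_j\colon{}& g_j^4>c_j>a_j, & c_j\colon{}& g_j^5>a_j>b_j.
\end{align*}
The vertices of $T$ are unchanged. All degrees are at most $4$, and $n=11L+|T|\le12L$.

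The support edges together with the edges $z_ja_j$ and $b_jc_j$ dominate all other edges outside $H$. They leave one unit of capacity at each vertex of $H$. So Claim~\ref{cl:base}(ii) shows that the instance is nearly solvable, and Claim~\ref{cl:base}(iii) gives $\OPT\le k$ in a yes-instance.

Now let $M$ be stable in $G-S$, where $|S|\le L/2$. We use the following rule: \emph{if a gate is matched to its last choice, then every undeleted guard that it watches has all three support edges in $M$.} Indeed, the edge between the two must be dominated at the guard.

Call level $j$ \emph{intact} if its guards and $a_j,b_j,c_j$ are undeleted. Suppose that level $j\ge2$ is intact. Claim~\ref{cl:basic}(i) and (ii) give $z_ja_j\in M$. Apply the rule to $g_j^1$. It shows that $y_jg_j^1\in M$ and that $g_{j-1}^5$ is undeleted. Both gates of level $j$ are now matched to their last choices, so we can apply the rule to $g_{j-1}^5,g_{j-1}^4,g_{j-1}^3,g_{j-1}^2$ in turn. It follows that level $j-1$ is intact and that $x_{j-1}g_{j-1}^2\in M$.

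Since $L-p>L/2$, some level $j>p$ is intact. By induction, each of $x_1,\dots,x_p$ is undeleted and matched to its guard. Hence $M\cap E(H)$ is stable in $H-(S\cap T)$, and the answer is yes. In a no-instance we therefore have $\OPT>L/2\ge n/24$.
\end{proof}

\subsection{A sublinear approximation}

Fix $\Delta\ge3$; implicit constants may depend on it. In this subsection all degrees are at most $\Delta$, and every vertex of degree at least $4$ has capacity at most $2$. No edge is ever dominated at a vertex whose capacity is at least its degree, so we may assume that all capacities are at most $3$. The vertices of capacity $3$ then dominate nothing.

The main step is to restore one unit of capacity at sublinear cost. The matching consists essentially of paths and cycles. We find a bounded number of subpaths that are linked to each other in a repetitive way, and use the repetitions to repair the ends of the pieces that we delete.

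\begin{Th}\label{thm:unit}
Suppose that $q(x)\in\{1,2\}$ and that the instance becomes solvable when $q(x)$ is lowered by one. Then a removable set of size $O(n^{1-1/\Delta^2})$ can be found in polynomial time.
\end{Th}
\begin{proof}
Let $M$ be stable for the lowered capacities. We work with these capacities throughout; our set will contain $x$, so this makes no difference in the end.

Let $U$ be the set of vertices with three partners. All edges at $U$ are in $M$. The components of $(V,M)-U$ are paths, possibly trivial, and cycles. We call them \emph{strands}. Deleting a whole strand keeps the rest of $M$ stable, since only vertices of $U$ lose partners.

Let $\ell=\lceil Cn^{1-1/\Delta^2}\rceil$, where $C$ is a large constant. A strand is \emph{long} if it has at least $\ell$ vertices, and \emph{short} otherwise. As $x$ has at most one partner, it is an end of its strand. If that strand is short, we output it.

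Otherwise, partition the long strands into paths with at least $\ell$ and fewer than $2\ell$ vertices, called \emph{blocks}. Let $B$ be the block that starts at $x$. Order the vertices of the long strands block by block, each block along its path, beginning with $x$. Denote this order by $\prec$.

We say that $v$ \emph{wants} $u$ if $uv\in E\setminus M$ is not dominated at $v$. In that case the edge is dominated at $u$. For $u$ on a long strand, let $W(u)$ list the vertices of long strands that want $u$, in the preference order of $u$. It has at most $\Delta-1$ entries.

\medskip\noindent\emph{Phase 1: finding a repetitive structure.}
The \emph{profile} of $w\in B$ is an array. It contains $w$ in position $0$, the $s$-th entry of $W(w)$ in position $s$, and the $t$-th entry of the list $W(\cdot)$ of that vertex in position $(s,t)$. Some positions may be empty. There are at most $D=\Delta^2-1$ positions. Let $m=2^D$.

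Greedily choose at least $\ell/(\Delta+1)^5$ vertices of $B$ at pairwise distance at least $6$ in $G$. Entries of two different profiles are then distinct and non-adjacent. There are at most $n/\ell$ blocks. Hence at least an $(\ell/2n)^D$ fraction of the chosen vertices agree on which positions are empty, and on the block that contains the entry in each position. Their number is at least $C^{D+1}2^{-D}(\Delta+1)^{-5}$.

Ignore the empty positions. If $C$ is large enough, Ramsey's theorem yields vertices $w_{-1}\prec w_0\prec\dots\prec w_{m+2}$ among these with the following property. Write $\alpha_i$ for the entry of the profile of $w_i$ in position $\alpha$. Then, for $i<j$, the truth of $\alpha_i\prec\beta_j$ depends only on $\alpha$ and $\beta$. In particular, each sequence $(\alpha_i)$ is monotone.

Call $\alpha$ and $\beta$ \emph{linked} if, for $i<j$, the statements $\alpha_i\prec\beta_j$ and $\beta_i\prec\alpha_j$ are both true or both false. If both are true, then $\alpha_0\prec\beta_1\prec\alpha_2$ and $\beta_0\prec\alpha_1\prec\beta_2$. So both sequences increase and lie in the same block. If moreover $\beta$ and $\gamma$ are linked, then $\alpha_0\prec\beta_1\prec\gamma_2$ and $\gamma_0\prec\beta_1\prec\alpha_2$. The decreasing case is symmetric. Thus being linked is an equivalence relation.

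If $\alpha$ and $\beta$ are not linked, then, after possibly swapping them, $\alpha_i\prec\beta_j$ for all $i\ne j$. By monotonicity, this also holds for $0\le i=j\le m+1$. From now on we use only the indices $0,\dots,m+1$. Since linked sequences interleave, replacing $\alpha$ or $\beta$ by a linked position does not change which of the two sequences comes first.

The \emph{track} of an equivalence class is the smallest $\prec$-interval containing its entries. We have shown that the tracks are pairwise disjoint subpaths of blocks. Within a track, let \emph{cluster $j$} be the smallest interval containing the entries of index $j$. Clusters $0,\dots,m+1$ are disjoint and follow each other in this order or its reverse. Let \emph{gap $j$} be the part between clusters $j$ and $j+1$. It is nonempty, because entries of different profiles are non-adjacent.

Let $P_0$ be the track of position $0$. We delete all vertices from $x$ up to the end of cluster $0$ of $P_0$. This deletes the tracks that precede $P_0$. From now on, `track' means one of the others.

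\medskip\noindent\emph{Phase 2: a switching game.}
Let $\mathcal A$ consist of $P_0$ and the tracks that meet $W(w_1)$. For each $P\in\mathcal A$ fix a position $\alpha^P$ belonging to $P$: position $0$ for $P_0$, and a position $s$ of an entry of $W(w)$ otherwise. All entries of $W(\alpha^P_j)$ occur in the profile of $w_j$. Let $\Lambda(P)$ list the tracks other than $P$ that meet $W(\alpha^P_j)$, in order of first occurrence. This list does not depend on $j$, and $\Lambda(P_0)$ consists of the tracks in $\mathcal A\setminus\{P_0\}$.

A \emph{state} is a set of tracks. To \emph{switch} a track is to add it to the state or remove it from the state. For $P\in\mathcal A$ we allow two kinds of \emph{moves}:
\begin{itemize}\itemsep0em
\item switch $P$ and a track $P'\in\Lambda(P)$, provided that the state contains all tracks before $P'$ in $\Lambda(P)$;
\item switch $P$ alone, provided that the state contains all tracks of $\Lambda(P)$.
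\end{itemize}

We claim that some sequence of moves leads from $\{P_0\}$ to $\emptyset$. Call a set $X$ of tracks \emph{free} if from every state $\sigma$ one can reach $\sigma\triangle X$. The free sets form a vector space over $\mathbb F_2$. Call a set $Y$ of tracks \emph{controllable} if each of its subsets is the intersection of $Y$ with a free set.

If the tracks that a move requires to be in the state form a controllable set $Y$, then the set switched by the move is free. Indeed, from a state $\sigma$ we switch a free set $X$ with $X\cap Y=Y\setminus\sigma$, make the move, and switch $X$ again.

By linear algebra, $Y$ fails to be controllable exactly when some nonempty $Z\subseteq Y$ has even intersection with every free set. Suppose that $\mathcal A$ contains such a set $Z$. Choose it inclusionwise minimal, and let $P\in Z$. Let $Y$ be the longest initial part of $\Lambda(P)$ that lies in $Z$. Then $Y\subseteq Z\setminus\{P\}$, so $Y$ is controllable. Hence either $\{P\}$ is free, or $\{P,P'\}$ is free, where $P'\notin Z$ is the next track of $\Lambda(P)$. This free set meets $Z$ in one element, a contradiction.

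So $\Lambda(P_0)$ is controllable and $\{P_0\}$ is free, which proves the claim. There are at most $m$ states. We therefore get states $\sigma_0=\{P_0\},\sigma_1,\dots,\sigma_m=\emptyset$ such that each \emph{step} $j\in[m]$, from $\sigma_{j-1}$ to $\sigma_j$, is a move or changes nothing.

\medskip\noindent\emph{Phase 3: realizing the moves.}
For $0\le j\le m$, delete gap $j$ of every track in $\sigma_j$. For $j\in[m]$, delete cluster $j$ of every track in $\sigma_{j-1}\cap\sigma_j$. If a track is switched in step $j$, then exactly one of the two gaps next to its cluster $j$ is deleted. This distinguishes a \emph{deleted side} and a \emph{retained side}. To \emph{cut} the track at a vertex $v$ of this cluster means to delete the vertices of the cluster that lie strictly on the deleted side of $v$.

Suppose that step $j$ is a move for $P\in\mathcal A$. Let $a=\alpha^P_j$, and call $a$ \emph{active}. We perform three operations.
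\begin{enumerate}
\item If the move also switches $P'$, let $y$ be the first entry of $W(a)$ on $P'$. Cut $P'$ at $y$, add $ay$ to the matching, and let $W'$ be the part of $W(a)$ before $y$. Otherwise let $W'=W(a)$. By the condition of the move, all entries of $W'$ outside $P$ are deleted.
\item If no entry of $W'$ lies on $P$ on the retained side of $a$, cut $P$ at $a$. Otherwise let $z$ be such an entry farthest from $a$ along $P$. Cut $P$ at $z$, but keep $a$, and add $az$ to the matching. In this case both old partners of $a$ are deleted, because $az\notin M$.
\item Delete every short strand containing a vertex that wants $a$.
\end{enumerate}
Let $S$ be the set of all deleted vertices. Let $M'$ consist of the edges of $M$ in $G-S$ and the added edges. The set $S$ lies in at most $D$ blocks and $m\Delta$ short strands, so $|S|=O(\ell)$.

An active vertex had two partners and now has at most two. Apart from active vertices and vertices of $U$, the only undeleted vertices that lose a partner are the vertices $y$ and $z$ above. Each of them loses exactly one partner and gains a vertex that it wants. So $M'$ respects the capacities. Moreover, an edge of $G-S$ outside $M'$ that was dominated at an inactive vertex is still dominated there.

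Consider any other edge of $G-S$ outside $M'$. It is not in $M$, and it was dominated only at active ends. Active vertices are pairwise non-adjacent, as they come from different profiles. So the edge is $av$, where $a$ is active and $v$ wants $a$. By the third operation, $v\in W(a)$.

All entries of $W'$ are deleted or matched to $a$, so $y$ exists and $v$ comes after $y$ in $W(a)$. Since $av$ was dominated at $a$, the vertex $a$ has capacity $2$ and prefers its old partners to $v$. Its new partners are $y$ and either $z$ or an old partner. It prefers both to $v$, so $av$ is dominated.

Thus $M'$ is stable in $G-S$. Ramsey's theorem and the game are applied to objects of constant size, so all phases take polynomial time.
\end{proof}

\begin{Th}\label{thm:approx}
For the instances of this subsection, \textsc{vertex-del-sqm} has a polynomial-time $O(n^{1-1/\Delta^2})$-approximation.
\end{Th}
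\begin{proof}
Find $q'$ and a stable $q'$-matching $M$ by Theorem~\ref{thm:known}, and let $\omega=\sum_v(q(v)-q'(v))$. Setting the capacities of a removable set to zero gives a solvable instance, so $\omega\le3\OPT$.

Delete the at most $\omega$ vertices with $q'(v)<q(v)$. Each of them has at most two partners. Lower the capacity of each remaining vertex of capacity at most $2$ by the number of partners it has lost. The rest of $M$ is stable for these capacities, because vertices of capacity $3$ dominate nothing.

Now restore the at most $2\omega$ units of capacity one at a time. If the vertex concerned is still present, apply Theorem~\ref{thm:unit} to the current instance and delete the set returned. The current instance is then solvable again. In total we delete $\omega\cdot O(n^{1-1/\Delta^2})$ vertices.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
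The case $Q=1$ is Tan's theorem~\cite{Tan}. If $\Delta\le2$, then the components are paths and cycles. Paths are bipartite and hence solvable. So it is optimal to delete one vertex from each unsolvable cycle, and these cycles can be recognized by Theorem~\ref{thm:known}(i). This proves (a). Part (b) follows from Theorems~\ref{thm:three} and~\ref{thm:approx}.

For (c), use Theorem~\ref{thm:two} or Theorem~\ref{thm:four}. In both, $\OPT\le6k$ in a yes-instance and $\OPT\ge n/(60k)$ in a no-instance. Choose $L$ with $g(L)>360k^2$. As $n\ge L$, an $n/g(n)$-approximation returns fewer than $n/(60k)$ vertices exactly in the yes-instances. Since $L$ is computable from $k$, this gives a fixed-parameter algorithm for \textsc{multicolored-is}. For $g(n)=n^\varepsilon$ we can take $L$ polynomial in $k$, and the algorithm runs in polynomial time.
\end{proof}

\begin{Rem}
The bound in (c) is tight. Test all sets of fewer than $r$ vertices, and output a smallest removable one, or $V$ if there is none. For $r\le n$ this achieves ratio $n/r$ in time $n^{r+O(1)}$. For $Q\ge3$ and $\Delta\ge4$, even the exponent has the right order: Theorem~\ref{thm:four} with $r=24k$ shows that, under ETH, ratio $n/r$ cannot be achieved in time $f(r)n^{o(r)}$ for any computable $f$.
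\end{Rem}

\begin{Rem}
In case (b) we have no lower bound beyond NP-hardness. Whether a polylogarithmic ratio is possible there remains open.
\end{Rem}

\section{Preference modifications}\label{sec:mod}

In this section capacities are positive, and each vertex $v$ assigns a rational value $p_v(e)\ge0$ to each incident edge $e$. The following problem was introduced in~\cite{BCK}; we again write $\OPT$ for its optimum.

\problembox{$\ell_1$-min-pm}{A graph with capacities, values $p$, and a maximal $q$-matching $M$.}{Goal}{Find values $p'\ge0$ minimizing $\|p'-p\|_1$ such that each edge $e\notin M$ has a saturated end $v$ with $p'_v(e)\le p'_v(f)$ for all $f\in M(v)$.}

We use the result of~\cite{BCK} that this problem is solvable in polynomial time in bipartite graphs. The double cover and the rounding below are adapted from the work of Nemhauser and Trotter~\cite{NT} and Hochbaum~\cite{Hochbaum} on vertex cover.

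\begin{Th}\label{thm:colored}
Given a proper coloring of the graph with $\chi\ge2$ colors, \textsc{$\ell_1$-min-pm} has a polynomial-time $(2-2/\chi)$-approximation. For each fixed $\chi\ge3$, every smaller constant ratio is NP-hard under the Unique Games Conjecture.
\end{Th}
\begin{proof}
Let $g_v(s)=\sum_{f\in M(v)}(s-p_v(f))^+$. Let $h_{v,e}(s)=(p_v(e)-s)^+$ if $v$ is saturated, and $h_{v,e}(s)=\infty$ otherwise. For $e=uv\notin M$ put $\psi_e(r,s)=\min\{h_{u,e}(r),h_{v,e}(s)\}$, which is finite since $M$ is maximal. For $t\in\mathbb R_+^V$ define
\[
\Phi(t)=\sum_v g_v(t_v)+\sum_{e=uv\notin M}\psi_e(t_u,t_v).
\]
A feasible $p'$ gives a vector $t$ with $\Phi(t)\le\|p'-p\|_1$: take $t_v=\min_{f\in M(v)}p'_v(f)$ for saturated $v$, and $t_v=0$ otherwise. Conversely, any $t$ gives a solution of cost $\Phi(t)$. At each $v$, raise the values of the edges of $M(v)$ to at least $t_v$. Lower the value of each other edge to at most $t_v$ at its cheaper end $v$.

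Replace each vertex $v$ by two copies $v',v''$, and each edge $uv$ by $u'v''$ and $u''v'$, copying $M$, the capacities and the values. This bipartite instance has optimum at most $2\OPT$. Solving it gives vectors $t',t''$ with
\[
\sum_v\bigl(g_v(t'_v)+g_v(t''_v)\bigr)+\sum_{e=uv\notin M}\bigl(\psi_e(t'_u,t''_v)+\psi_e(t''_u,t'_v)\bigr)\le2\OPT.
\]
For $a\le a'$ and $b\le b'$ we have $\min\{a,b'\}+\min\{a',b\}\le\min\{a,b\}+\min\{a',b'\}$. So replacing $t',t''$ by their coordinatewise maximum and minimum does not increase the left side, and we may assume that $t'\ge t''$.

Choose a color uniformly at random. Let $t=t''$ on its class and $t=t'$ elsewhere. The expected term of a vertex in $\Phi(t)$ is at most $1-1/\chi$ times its contribution above. The term of an edge equals each of its two terms above with probability $1/\chi$, and otherwise it is at most their average. So its expectation is at most half their sum. The best color therefore gives $\Phi(t)\le(2-2/\chi)\OPT$.

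For the lower bound we use a theorem of Khot and Regev~\cite{KR}. Under the conjecture, for every $\varepsilon>0$ it is NP-hard to distinguish $N$-vertex graphs $\Gamma$ with independence number at least $(1/2-\varepsilon)N$ from those with independence number at most $\varepsilon N$. Consider the $\chi$-colored graph on $V(\Gamma)\times[\chi]$ in which $(u,i)$ and $(v,j)$ are adjacent if $uv\in E(\Gamma)$ and $i\ne j$.

In the first case it has a vertex cover of size at most $(1/2+\varepsilon)\chi N$. For any independent set, the vertices of $\Gamma$ with at least two copies in it are independent in $\Gamma$. So in the second case every vertex cover has size at least $(\chi-1-\varepsilon\chi)N$. The ratio tends to $2-2/\chi$ as $\varepsilon\to0$. The reduction of~\cite{BCK} from vertex cover preserves the optimum and only attaches pendant edges, so the coloring extends to the resulting instance.
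\end{proof}

\begin{Rem}
A greedy coloring gives ratio $2-2/(\Delta+1)$ in graphs of maximum degree $\Delta$. A proof of the Unique Games Conjecture has recently been announced~\cite{UG}; it would make the lower bound unconditional.
\end{Rem}

\end{document}
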